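# Riemannian metrics whose geodesics are circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Riemannian manifold has local coordinates in which all geodesics are circles if and only if it is flat or locally isometric to a rank one symmetric space. This settles, in every dimension, Khovanskii's problem of extending Beltrami's theorem from lines to circles. The answer was previously known in dimensions 2 and 3, and for Kähler metrics on domains in $\mathbb C^2$. The same conclusion holds for immersions into projective space, of any codimension, that take geodesics to conics and satisfy a nondegeneracy condition. Apart from one classical family, these immersions are linear projections of Veronese embeddings.

## 1. Introduction

Throughout, $(M,g)$ is a connected $C^\infty$ Riemannian manifold of dimension $n\ge2$. It need not be complete or analytic. Straight lines count as circles.

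By Beltrami's theorem, a metric on a domain in $\mathbb R^n$ whose geodesics are straight lines has constant curvature. Which metrics occur if the geodesics are allowed to be circles?

### Previous results

* For $n=2$, Khovanskii [Kh1] proved that the curvature is again constant. He extended this to metrics with planar geodesics on nondegenerate quadric surfaces [Kh2].
* Izadi [Iz] proved that the curvature is constant for $n=3$.
* For $n=4$ this is false, because the complex projective and hyperbolic planes have circular geodesics in affine coordinates. Timorin [T1] showed that these and the flat metric are the only *Kähler* examples on domains in $\mathbb C^2$.
* Timorin [T2] classified the analytic local diffeomorphisms of $\mathbb R^4$ that take lines to circles. Kollár [Ko] classified the surfaces in spheres that contain a circle through any two points.
* Little [Li] and Sakamoto [Sa] classified *isometric* immersions with planar geodesics. In our problem the metric $g$ is unrelated to the Euclidean metric that defines the circles, so their theorems do not apply.

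Izadi [Iz, §3.2] records two open questions of Khovanskii. What happens in higher dimensions, given that $\mathbb R^4$ carries "at least five" such geometries? Are there similar results for more general curves?

### New results

Let $V$ be a finite-dimensional real vector space. Let $\iota:M\to\mathbb P(V)$ be a smooth immersion, with local lift $X:U\to V\setminus0$. A covector $\xi\in V^*$ is *tangent at $p$* if the function $f=\xi(X)$ satisfies $f(p)=0$ and $df_p=0$.

We call $\iota$ *nondegenerate* if for each $p$ some such $f$ has a nondegenerate Hessian at $p$. For a hypersurface, this says that the second fundamental form is nondegenerate. We say that $\iota$ has *conic geodesics* if every geodesic is locally mapped into a plane conic, possibly degenerate.

**Theorem 1.** *The following are equivalent.*

1. *Each point of $M$ has a chart to $\mathbb R^n$ that takes geodesics to arcs of circles.*
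2. *Each point has a neighbourhood with an immersion into some $\mathbb R^N$ that takes geodesics to arcs of circles.*
3. *Each point has a neighbourhood with a nondegenerate immersion into a real projective space, with conic geodesics.*
4. *$(M,g)$ has constant curvature, or is locally isometric, up to scale, to one of*
$$\mathbb CP^m,\quad \mathbb CH^m,\quad \mathbb HP^m,\quad \mathbb HH^m\quad(m\ge2),\qquad \mathbb OP^2,\quad \mathbb OH^2 .$$

In particular, the theorem of Khovanskii and Izadi holds exactly when $n=2$ or $n$ is odd. In dimension 4 there are exactly five geometries with circular geodesics, and in dimension 16 there are nine.

We also describe the maps. Each space in (4) has standard affine coordinates $z\in\mathbb K^m$, where $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$. We take $\mathbb K=\mathbb R$ for constant curvature. Let $\mathcal P$ be the real span of the real components of $1$, $z_i$ and $z_i\bar z_j$. This is the linear system of the Veronese embedding. For $\mathbb K=\mathbb R$ it consists of all polynomials of degree at most 2.

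**Theorem 2.** *Let $\iota:M\to\mathbb P(V)$ be a nondegenerate immersion with conic geodesics. Then at least one of the following holds.*

* *(a) The curvature is constant, and there is a point $o\in\mathbb P(V)$ such that every geodesic is mapped into a plane through $o$.*
* *(b) Near each point, $\iota=[P_0(z):\dots:P_N(z)]$ with all $P_i\in\mathcal P$.*

For maps to a sphere, (a) is the situation found by Khovanskii. In case (b), the condition for mapping to the sphere is the identity $P_0^2=P_1^2+\dots+P_N^2$. Listing its solutions is a sums-of-squares problem of Hurwitz type (see [T3]), which we do not treat.

**The nondegeneracy condition cannot be dropped.** The geodesics of $(1+1/r)|dx|^2$ on $\mathbb R^n\setminus0$, where $r=|x|$, are Kepler orbits. Each lies in a plane through $0$ and satisfies an equation $r=\alpha+\langle\beta,x\rangle$. So $x\mapsto(x,r)$ takes them to plane sections of a cone, whose second fundamental form has rank $n-1$. The metric is not locally symmetric, since the planes through $0$ are totally geodesic with nonconstant curvature $-\frac12(1+r)^{-3}$.

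### Method

Our argument has some resemblance to the approach of Lubbes [Lu] to surfaces with two circles through each point. Building on Schicho [Sc], he views such a surface as a linear projection of its anticanonical model. He then obtains constraints from the tangent hyperplane sections of the Möbius quadric and the complex lines in them.

Here nothing is known in advance to be algebraic, so we work infinitesimally. We show that hyperplane sections satisfy a third order equation along geodesics, whose solutions on each conic form its anticanonical system. The complex null directions of a tangent hyperplane section show that this equation has no poles. Inserting the same section into the integrability conditions then forces $\nabla R=0$. No theorem of [Lu] is needed.

Divisibility by the isotropic cone was used for circles in [Kh1, Iz, T3]. Our third order equation is a relative of the one studied by Tanno [Ta].

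### Conventions

We put $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $R_vw=R(w,v)v$.

A *form* on an open set $U\subset M$ is a smooth function on $TU$ that is a homogeneous polynomial on each fibre. We identify forms with symmetric tensors. A prime denotes differentiation along the geodesic flow. It takes forms to forms, and for a function $f$ on $U$ we have $f'''(v)=\nabla^3f(v,v,v)$.

## 2. The model spaces

We use the following standard facts about the spaces in Theorem 1(4); see [Be, Ch. 3], [He] and [Mo, §19]. Each has a parameter $\kappa\in\mathbb R$, which is nonzero if $\mathbb K\ne\mathbb R$. Affine coordinates $z\in\mathbb K^m$, with $1+\kappa|z|^2>0$, can be centred at any point.

* **(F1)** The metric at $0$ is Euclidean. The unit speed geodesics from $0$ are $z=(s(t)/s'(t))v$, where $|v|=1$, $s''+\kappa s=0$, $s(0)=0$ and $s'(0)=1$.
* **(F2)** The space $\mathcal E=(1+\kappa|z|^2)^{-1}\mathcal P$ is invariant under isometries. For $\kappa\ne0$ it is spanned by the components of the equivariant map to rank one idempotent matrices.
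* **(F3)** Let $v$ be a unit vector at $0$, and let $\ell_v$ be the $\mathbb K$-line through it. Then $R_v$ equals $4\kappa$ on $\ell_v\cap v^\perp$ and $\kappa$ on $\ell_v^\perp$. The $\mathbb K$-line through $e_i+ae_j$ is $\{xe_i+(ax)e_j:x\in\mathbb K\}$.

Since $s'^2+\kappa s^2=1$, each $f\in\mathcal E$ restricts on a unit speed geodesic from $0$ to a combination of $s^2$, $ss'$ and $s'^2$. By (F2), on every unit speed geodesic we therefore have
$$f'''+4\kappa f'=0\qquad(f\in\mathcal E).\tag{1}$$

**Proof of (4)⇒(1)⇒(2)⇒(3) in Theorem 1.** By equation (1), the restrictions of the elements of $\mathcal P$ to a geodesic span a space of dimension at most 3. So the curve $(z,|z|^2)$ lies in an affine plane. Plane sections of the paraboloid project to circles or lines, which proves (4)⇒(1).

The implication (1)⇒(2) is trivial. Given an immersion $x$ as in (2), the lift $X=(1,x,|x|^2)$ has conic geodesics. It is nondegenerate, as we see by taking $f=|x-x(p)|^2$. ∎

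## 3. The equation of the hyperplane sections

From now on, $\iota$ is a nondegenerate immersion with conic geodesics.

**Lemma 3.** *For any smooth function $f$, the cubic form $\Theta=f'''$ satisfies*
$$(\nabla_v\Theta)(w,v,v)-(\nabla_w\Theta)(v,v,v)=\tfrac83\nabla^2f(R_vw,v)+\tfrac23\,df\big((\nabla_vR)(w,v)v\big).\tag{2}$$

*Proof.* We have $3\Theta(w,v,v)=\nabla^3f(w,v,v)+2\nabla^3f(v,w,v)$. The Ricci identity gives $\nabla^3f(w,v,v)-\nabla^3f(v,w,v)=-df(R_vw)$. Hence
$$\nabla^3f(w,v,v)=\Theta(w,v,v)-\tfrac23df(R_vw).\tag{3}$$
Differentiate this in the direction $v$ and substitute into the Ricci identity
$$\nabla^4f(w,v,v,v)-\nabla^4f(v,w,v,v)=-2\nabla^2f(R_vw,v).\qquad∎$$

**Proposition 4.** *There is a quadratic form $Q$ on $M$ such that, near each point, $\iota$ has a lift $X$ with*
$$X'''+4QX'+2Q'X=0.\tag{4}$$

*Proof.* Start with any lift $X$. The tangent covectors form a vector bundle. So we can choose locally a smooth map $\xi:U\to V^*$ with $\xi(X)=\xi(X')=0$ such that the quadratic form $h=\xi(X'')$ is nondegenerate at each point. Define a cubic form by $3k=\xi(X''')$. Differentiation gives
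$$\xi'(X)=0,\qquad \xi'(X')=-h,\qquad h'=3k+\xi'(X'').\tag{5}$$

On the dense open set $\{h\ne0\}\subset TU$, the vectors $X,X',X''$ are independent. The corresponding geodesics are thus locally mapped to nonsingular conics, and on this set
$$X'''=3\theta X''+bX'+cX\tag{6}$$
for smooth functions $\theta,b,c$. Applying $\xi$ gives $\theta=k/h$, so
$$hX'''-3kX''=(hb)X'+(hc)X.\tag{7}$$
In coordinates, $X'=\sum v^i\partial_iX$, and $X,\partial_1X,\dots,\partial_nX$ are independent. So $hc$ and all $hb\,v^i$ extend to forms. Since $n\ge2$, so does $hb$.

*Step 1: the conic condition.* This is the classical vanishing of the Laguerre–Forsyth invariant, which we derive. Along one geodesic with $h\ne0$, write $X=e^\psi Y$ with $\psi'=\theta$. Then
$$Y'''=BY'+CY,\qquad B=b+3\theta^2-3\theta',\qquad C=c+b\theta+2\theta^3-\theta''.$$

Let $\langle\,,\rangle$ be the nondegenerate bilinear form on the span of $Y,Y',Y''$ that defines the conic. Put $e=\langle Y',Y'\rangle$. From $\langle Y,Y\rangle=0$ we get $\langle Y,Y'\rangle=0$ and $\langle Y,Y''\rangle=-e$, so $e\ne0$ by nondegeneracy.

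Since $\langle Y,Y'''\rangle=0$, the third derivative of $\langle Y,Y\rangle$ gives $\langle Y',Y''\rangle=0$. Hence $e$ is constant and $\langle Y'',Y''\rangle=-\langle Y',Y'''\rangle=-Be$. One more differentiation gives $2C=B'$, that is,
$$\theta''-6\theta\theta'+4\theta^3=b'-2b\theta-2c.\tag{8}$$

*Step 2: $\theta,b,c$ are forms.* The right side of (8) is a form divided by $h^2$. Multiply (8) by $h^3$ and reduce modulo $h$. This shows that $h$ divides
$$2kh'^2+6k^2h'+4k^3=2k(h'+k)(h'+2k).$$

Suppose that a complex tangent vector $v$ has $h(v)=0$ and $k(v)\ne0$. By (7), $X''(v)$ lies in the span of $X$ and $X'(v)$. By (5), it follows that $h'(v)=3k(v)$. The displayed expression then equals $40k(v)^3\ne0$, a contradiction.

So $k$ vanishes on the complex null cone of $h$. As $h$ has rank at least 2, it is squarefree, and therefore divides $k$. Thus $\theta$ is a linear form. The argument following (7), applied to (6), now shows that $b$ and $c$ are forms.

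*Step 3: $\theta$ is closed.* Replacing $X$ by $e^{-\psi}X$, for a function $\psi$ on $U$, replaces $\theta$ by $\theta-d\psi$. So to prove $d\theta_p=0$ we may assume $\theta_p=0$.

Let $f=\xi_p(X)$ and $\omega(u,v)=(\nabla_u\theta)(v)$. At $p$ we have $f=0$, $df=0$ and $\nabla^2f=h$. So (6) gives, at $p$,
$$(\nabla_u\Theta)(v,v,v)=3\omega(u,v)h(v,v)+b(v,v)h(u,v).$$
Let $v,w$ be distinct members of a $g$-orthonormal basis that diagonalizes $h_p$. Then $h(R_vw,v)$ is a multiple of $g(R_vw,v)=0$. Dividing (2) by $h(v,v)$ gives
$$\omega(v,w)-3\omega(w,v)+\tfrac23b(v,w)=0.$$
Interchanging $v$ and $w$ and subtracting, we get $\omega(v,w)=\omega(w,v)$. Thus $d\theta_p=0$.

We can now rescale $X$ locally so that $\theta=0$. Then (8) reads $2c=b'$, which gives (4) with $Q=-b/4$. Such a lift is unique up to a constant factor, so $Q$ is defined on all of $M$. ∎

We always use lifts satisfying (4). Put $S_u=\nabla_uQ$ and
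$$W(w,v)=R_vw-Q(v,v)w+Q(w,v)v,$$
$$Z(w,v)=(\nabla_vR)(w,v)v-S_v(v,v)w+\big(6S_v(w,v)-5S_w(v,v)\big)v .$$

**Lemma 5.** *There is a tensor $\Xi$ such that every local solution of $f'''+4Qf'+2Q'f=0$ satisfies*
$$4\nabla^2f\big(W(w,v),v\big)+df\big(Z(w,v)\big)+f\,\Xi(w,v)=0.\tag{9}$$

*Proof.* Polarizing the equation gives
$$\Theta(w,v,v)=-\tfrac83Q(w,v)df(v)-\tfrac43Q(v,v)df(w)-\tfrac23\big(S_w(v,v)+2S_v(w,v)\big)f.$$
Up to $f$ times a fixed tensor, the left side of (2) is therefore
$$\tfrac83\nabla^2f\big(Q(v,v)w-Q(w,v)v,\,v\big)+\tfrac23S_v(v,v)df(w)+\big(\tfrac{10}3S_w(v,v)-4S_v(w,v)\big)df(v).$$
Subtract this from the right side of (2) and multiply by $3/2$. ∎

Now fix $p$, and let $f=\xi_p(X)$ be a tangent hyperplane section with nondegenerate Hessian $h$ at $p$. Write $h=g(L\,\cdot,\cdot)$, so that $L$ is self-adjoint and invertible. At $p$ we have $f=0$ and $df=0$. By (4) and (3), also $\nabla^3f=0$ at $p$.

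Put $A_u(x_1,x_2,x_3,x_4)=g((\nabla_uR)(x_1,x_2)x_3,x_4)$. Differentiating (9) at $p$ in the direction $u$ gives
$$\begin{aligned}4A_u(w,v,v,Lv)+A_v(w,v,v,Lu)={}&4S_u(v,v)h(w,v)-4S_u(w,v)h(v,v)+S_v(v,v)h(u,w)\\&-\big(6S_v(w,v)-5S_w(v,v)\big)h(u,v).\end{aligned}\tag{10}$$
This is a homogeneous linear system for $(\nabla R,\nabla Q)$ at $p$. We solve it next.

## 4. Local symmetry

For a covector $\phi$, put
$$S^\phi_u(x,y)=2\phi(u)h(x,y)+\phi(x)h(u,y)+\phi(y)h(u,x).$$

**Proposition 6.** *Equation (10), for all $u,v,w\in T_pM$, implies that $A=0$ and that $S=S^\phi$ for some $\phi$.*

*Proof.* Choose an orthonormal basis with $Le_i=\lambda_ie_i$. All $\lambda_i$ are nonzero. Write $S_{ijk}=S_{e_i}(e_j,e_k)$, which is symmetric in $j,k$.

Direct substitution shows that the right side of (10) vanishes for $S=S^\phi$. Since $S^\phi_{iii}=4\lambda_i\phi(e_i)$, we may subtract some $S^\phi$ and assume that all $S_{iii}=0$. We must show that $S=0$ and $A=0$.

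*Step 1: $S=0$.* Setting $u=v$ in (10) gives
$$A_v(w,v,v,Lv)=S_v(v,v)h(w,v)-\big(2S_v(w,v)-S_w(v,v)\big)h(v,v).\tag{11}$$
Let $j,k\ne i$, where $j=k$ is allowed. Put $\alpha_{ijk}=A_{e_i}(e_k,e_i,e_i,e_j)$, which is symmetric in $j,k$.

Taking $v=e_i$ and $w=e_j$ in (11) gives
$$S_{jii}=2S_{iij}.\tag{12}$$
Taking $u=e_j$, $v=e_i$ and $w=e_k$ in (10) gives
$$\lambda_j\alpha_{ijk}=-4\lambda_iS_{jik}.\tag{13}$$
Next take $v=e_i+te_j$ and $w=e_k$ in (11), so that $Lv=\lambda_iv+t(\lambda_j-\lambda_i)e_j$. The coefficient of $t$ gives
$$(\lambda_j-\lambda_i)\alpha_{ijk}=-2\lambda_i(S_{ijk}+S_{jik}-S_{kij}).$$
Eliminating $\alpha_{ijk}$ with (13), we obtain
$$2(\lambda_j-\lambda_i)S_{jik}=\lambda_j(S_{ijk}+S_{jik}-S_{kij}).\tag{14}$$

For $k=j$, the right side of (14) is $\lambda_jS_{ijj}=2\lambda_jS_{jji}$, by (12). Hence $\lambda_iS_{jji}=0$. So all components of $S$ with a repeated index vanish.

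For distinct $i,j,k$, the number $S_{jik}/\lambda_j$ is symmetric in $i,k$. By (13) it is also symmetric in $j,k$. So it has the same value $\sigma$ for all orderings of the three indices, and (14) becomes
$$(\lambda_j+\lambda_k-3\lambda_i)\sigma=0.$$
The cyclic sum gives $(\lambda_i+\lambda_j+\lambda_k)\sigma=0$, and then $4\lambda_i\sigma=0$. Thus $S=0$.

*Step 2: a differential equation for the sectional polynomial.* Define
$$F(v,w)=A_v(w,v,v,w),\qquad a(x)=A_v(w,v,x,w),\qquad b(x)=A_w(w,v,v,x).$$
The polynomial $F$ has bidegree $(3,2)$. The second Bianchi identity gives
$$A_x(w,v,v,w)=a(x)+b(x).\tag{15}$$
Write $x\cdot\partial_v$ and $x\cdot\partial_w$ for directional derivatives in $v$ and $w$. For fixed $x$, equation (15) and the curvature symmetries give
$$\begin{aligned}(x\cdot\partial_v)F&=3a(x)+b(x),\\ (x\cdot\partial_w)F&=2A_v(w,v,v,x),\\ (w\cdot\partial_v)A_v(w,v,v,x)&=b(x)-a(x).\end{aligned}\tag{16}$$

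Abbreviate $a=a(Lv)$, $b=b(Lv)$ and $c=A_v(w,v,v,Lw)$. Equation (10) with $u=w$ says that $4b+c=0$. Equation (11) says that $A_v(w,v,v,Lv)=0$, and applying $w\cdot\partial_v$ to it gives $a=b+c$. So the operator
$$T=(Lv)\cdot\partial_v-(Lw)\cdot\partial_w$$
satisfies
$$TF=3a+b-2c=4b+c=0.$$

*Step 3: $F=0$.* For an endomorphism $B$, put $E_B=(Bv)\cdot\partial_w$. By (16), $E_{\mathrm{id}}F=0$. Moreover,
$$[T,E_{L^r}]=2E_{L^{r+1}}.$$
Hence $E_BF=0$ whenever $B$ is a polynomial in $L$. In particular $E_\lambda F=0$ for each eigenvalue $\lambda$ of $L$. Here $E_\lambda=v_\lambda\cdot\partial_{w_\lambda}$, and $v_\lambda,w_\lambda$ are the components of $v,w$ in the $\lambda$-eigenspace.

Suppose that $F\ne0$. Let $G$ be a nonzero multihomogeneous component of $F$, of degree $d_\lambda$ in $v_\lambda$ and $d'_\lambda$ in $w_\lambda$. Each $E_\lambda$ shifts the multidegree by a fixed amount, and $T$ preserves it. So $E_\lambda G=0$ and $TG=0$.

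Use the inner product on polynomials for which multiplication by a coordinate is adjoint to differentiation in that coordinate. Then $E_\lambda^*=w_\lambda\cdot\partial_{v_\lambda}$, and
$$(d_\lambda-d'_\lambda)\|G\|^2=\langle[E_\lambda,E_\lambda^*]G,G\rangle=\|E_\lambda^*G\|^2\ge0.$$
The nonnegative integers $d_\lambda-d'_\lambda$ have sum $3-2=1$. So one of them, say for $\lambda=\lambda_0$, equals 1, and the others vanish. But then
$$TG=\sum_\lambda\lambda(d_\lambda-d'_\lambda)\,G=\lambda_0G\ne0,$$
a contradiction. Thus $F=0$.

Now (16) gives $3a(x)+b(x)=0$ and $b(x)-a(x)=0$. By (15), $A_x(w,v,v,w)=0$ for all $x,v,w$. An algebraic curvature tensor with zero sectional curvatures vanishes, so $A=0$. ∎

Since $p$ was arbitrary, $(M,g)$ is locally symmetric.

## 5. The rank, and the proof of Theorem 1

Fix $p$ and $h$ as above, and a unit vector $v\in T_pM$ with $h(v,v)\ne0$. Let $\gamma$ be the geodesic with $\gamma'(0)=v$, within the domain of $X$. Put $q(t)=Q(\gamma',\gamma')$.

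By (4), the space $\Pi=\operatorname{span}(X,X',X'')$ is constant along $\gamma$, and it has dimension 3. Differentiating (4) along a variation through geodesics shows that every Jacobi field $J$ satisfies
$$(\partial_t^3+4q\,\partial_t+2q')\,dX(J)\in\Pi.\tag{17}$$

Let $\mu$ be an eigenvalue of $R_v$ on $v^\perp$, and let $e(t)$ be the parallel extension of an eigenvector. Since $\nabla R=0$, the field $J=je$ is a Jacobi field whenever $j''+\mu j=0$.

Let $\eta(t)$ be the class of $dX(e(t))$ in $V/\Pi$. Since $\xi_p(X'')\ne0$, we have $\Pi\cap\ker\xi_p=\operatorname{span}(X(p),dX(v))$. Hence $\eta(0)\ne0$. Choose a linear functional on $V/\Pi$ whose value $y(t)$ on $\eta(t)$ satisfies $y(0)\ne0$. Then (17) gives
$$j'\big(3y''+(4q-\mu)y\big)+j\big(y'''+(4q-3\mu)y'+2q'y\big)=0.$$
At any given time $j$ and $j'$ are arbitrary, so both brackets vanish. Eliminating $y'''$ gives $4(q-\mu)y'+q'y=0$. Thus
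$$3y''+(4q-\mu)y=0,\qquad (q-\mu)y^4=\text{const}.\tag{18}$$

**Lemma 7.** *Either $R_v$ is scalar on $v^\perp$, or $Q(v,v)\ne0$ and the eigenvalues of $R_v$ on $v^\perp$ are exactly $Q(v,v)$ and $4Q(v,v)$.*

*Proof.* Choose one function $y$ for each eigenvalue. Work on an interval around $0$ where none of them vanishes.

If $q$ is constant on this interval, then by (18) either $\mu=q$, or $y$ is constant and $\mu=4q$. The claim follows in this case.

If $q$ is not constant, then $q-\mu$ has no zeros and $y$ is a constant multiple of $|q-\mu|^{-1/4}$. The first equation in (18) becomes
$$15q'^2-12(q-\mu)q''+16(4q-\mu)(q-\mu)^2=0.\tag{19}$$
Suppose that this holds for two values $\mu_1\ne\mu_2$. Subtracting the two equations expresses $q''$ as a polynomial in $q$ of degree at most 2. Then (19) gives $q'^2=\Phi(q)$ for a polynomial $\Phi$ of degree at most 3.

On a subinterval where $q'\ne0$ we have $q''=\frac12\Phi'(q)$. So, identically in $x$,
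$$15\Phi(x)-6(x-\mu_i)\Phi'(x)+16(4x-\mu_i)(x-\mu_i)^2=0\qquad(i=1,2).$$
This forces $\Phi(\mu_i)=\Phi'(\mu_i)=0$ for both $i$. Hence $\Phi=0$, which contradicts $q'\ne0$. So $R_v$ has only one eigenvalue on $v^\perp$. ∎

**Proof of (3)⇒(4) in Theorem 1.** By Proposition 6, $M$ is locally isometric to a simply connected symmetric space. If its rank is one, it is among the spaces in (4), by Cartan's classification [He].

If its rank is at least two, every vector is tangent to a flat totally geodesic surface [He, Ch. V, §6]. So $0$ is an eigenvalue of $R_v$ on $v^\perp$. By Lemma 7, $R_v=0$ for the dense set of unit vectors with $h(v,v)\ne0$. Hence $g$ is flat. ∎

## 6. Proof of Theorem 2

By Theorem 1, $M$ is locally one of the model spaces. We keep the notation of §2.

### Case 1: $Q=\kappa g$ everywhere

This always holds if $\mathbb K\ne\mathbb R$, by Lemma 7 and (F3). We prove (b) by showing that each component $f$ of $X$ belongs to $\mathcal E$ near $z=0$.

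By (1), the elements of $\mathcal E$ solve the same equation as $f$. Subtracting one of them, we can arrange that $f(0)=0$ and $df_0=0$, and that the Hessian $D$ of $f$ at $0$ satisfies
$$D(e_i,e_i)=0\quad\text{for all }i,\qquad D(e_i,ae_j)=0\quad\text{for }i<j,\ a\in\mathbb K.$$

By (F3), for a unit vector $v$ the map $W(\cdot,v)$ is $3\kappa$ times the orthogonal projection onto $\ell_v\cap v^\perp$. So (9) shows that the restriction of $D$ to every $\mathbb K$-line is a multiple of $g$. For $\mathbb K=\mathbb R$ this is automatic.

The quadratic form $D$ therefore vanishes on each axis $\mathbb Ke_i$. It then vanishes at each $e_i+ae_j$, and hence on the whole $\mathbb K$-line through this vector. These lines, together with $\mathbb Ke_j$, cover $\mathbb Ke_i+\mathbb Ke_j$. Thus $D=0$.

So $f$ has zero 2-jet at $0$. By (4) it vanishes along every geodesic from $0$. This proves (b).

### Case 2: $Q\ne\kappa g$ somewhere

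Now $g$ has constant curvature $\kappa$. We use the following observation.

> If a symmetric bilinear form $\beta$ vanishes whenever $h(v,w)=0$ and $h(v,v)\ne0$, then $\beta$ is a multiple of $h$.

Indeed, write $\beta=h(B\,\cdot,\cdot)$. Every non-null vector is then an eigenvector of $B$, so $B$ is scalar.

Evaluate (9) at $p$ on the tangent hyperplane section. This gives $h(W(w,v),v)=0$. By the observation, $Q-\kappa g=\rho h$ at $p$, for some number $\rho$. Let $\Omega$ be the nonempty open set where $Q\ne\kappa g$.

*The geodesics through a point $p\in\Omega$.* Suppose that $h(v,w)=0$. By Proposition 6,
$$W(w,v)=-\rho\,h(v,v)w,\qquad Z(w,v)=-4h(v,v)\big(\phi(v)w+\phi(w)v\big).$$
Apply (9) to the components of $X$, and use the observation. We obtain a vector $\zeta\in V$ such that, for all $v,w$,
$$\nabla^2X(v,w)+\rho^{-1}dX\big(\phi(v)w+\phi(w)v\big)\equiv h(v,w)\,\zeta\pmod{X(p)}.\tag{20}$$
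Applying $\xi_p$ gives $\xi_p(\zeta)=1$.

By (20), for a geodesic through $p$ with velocity $v$, the space $\Pi=\operatorname{span}(X,X',X'')$ has dimension 3 exactly when $(Q-\kappa g)(v,v)\ne0$. In that case $\Pi=\operatorname{span}(X(p),dX(v),\zeta)$. These planes $\mathbb P(\Pi)$ intersect in the projective line $\Lambda_p$ spanned by $X(p)$ and $\zeta$. This line depends continuously on $p\in\Omega$.

*The set $\Omega$ is all of $M$.* Let $p\notin\Omega$, and let $\gamma$ be a geodesic from $p$ as in §5. Apply (18) with $\mu=\kappa$. Since $q(0)=\kappa$, we have $(q-\kappa)y^4\equiv0$. The function $y$ is a nonzero solution of a second order linear equation, so its zeros are isolated. Hence $q\equiv\kappa$.

As $\dim\Pi=3$ along $\gamma$, the description above shows that $\gamma$ does not meet $\Omega$. Such geodesics fill a dense subset of a normal neighbourhood of $p$. So the complement of $\Omega$ is open, and $\Omega=M$ by connectedness.

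*The lines $\Lambda_p$ are concurrent.* This last step follows the low-dimensional arguments of [Kh1, Iz]. Let $U$ be a small convex neighbourhood. For a dense set of pairs $p,p'\in U$, the geodesic joining them has $\dim\Pi=3$. Its plane contains both $\Lambda_p$ and $\Lambda_{p'}$. By continuity, any two of the lines $\Lambda_p$ with $p\in U$ meet.

Pairwise intersecting projective lines are either concurrent or coplanar. A plane containing them all would contain $\iota(U)$. It would then contain the projective span of $X(p)$, $dX(T_pM)$ and $\zeta$, which has dimension $n+1\ge3$. This is impossible.

So the lines pass through a unique common point $o$. This point is locally constant, and hence the same on all of $M$. A geodesic with $\dim\Pi=3$ is mapped into a plane containing $o$. Every other geodesic is mapped into a line, and so also into a plane through $o$. This proves (a). ∎
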